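# Theta series and strong asymptotics of widths in Hardy and Bergman spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a factor $1+o(1)$, the Kolmogorov widths in $L^2(\mu)$ of the unit ball of the Hardy space of a finitely connected domain. Here $\mu$ is any Szegő class measure on a finite union of analytic Jordan domains and arcs. The answer is given by the zeros of an explicit theta series, and the same zeros bound every width from below. We also obtain the corresponding asymptotics for the restriction operator between Bergman spaces, and for the error of best meromorphic approximation of Markov functions on several intervals.

## 1 Introduction and description of results

Two objects attached to a planar condenser are compared in this paper. The first is the sequence of singular values of the operator which restricts analytic functions to one of the plates. The second is a theta series formed from the electrostatic energies of integer charges.

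### 1.1 Widths of analytic functions

Let $\Omega\subset\mathbb C$ be a bounded domain whose boundary $\Gamma^{\rm out}$ consists of disjoint analytic Jordan curves $\Gamma_{p+1},\dots,\Gamma_{p+q}$. Let $K\subset\Omega$ be a disjoint union of sets $K_1,\dots,K_p$, each an analytic Jordan arc or the closed interior of an analytic Jordan curve. Put $D=\Omega\setminus K$. For $i\le p$, let $\Gamma_i$ be the boundary of $K_i$ as seen from $D$, so that an arc is counted twice. We write $\Gamma^{\rm in}=\Gamma_1\cup\dots\cup\Gamma_p$ and $\Gamma=\Gamma^{\rm in}\cup\Gamma^{\rm out}$.

Take a weight $\rho\ge0$ on $\Gamma^{\rm out}$ with $\rho,\log\rho\in L^1$. The Hardy space $H^2(\Omega,\rho)$ consists of the functions of the Smirnov class $N^+(\Omega)$ with $\int|f|^2\rho\,ds<\infty$. For a finite positive measure $\mu$ on $K$, let $s_0\ge s_1\ge\dots$ be the singular values of
$$T:H^2(\Omega,\rho)\to L^2(\mu),\qquad Tf=f|_K .$$
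Equivalently, $s_n$ is the Kolmogorov $n$-width of the unit ball of $H^2(\Omega,\rho)$ in $L^2(\mu)$.

Let $u$ be harmonic in $D$, with $u=0$ on $\Gamma^{\rm in}$ and $u=1$ on $\Gamma^{\rm out}$, and let $\kappa=\frac1{2\pi}\int_D|\nabla u|^2dA$. For sufficiently regular $\mu$ it is classical that $s_n^{1/n}\to e^{-1/\kappa}$. The uniform-norm version of this statement answered a question of Kolmogorov, and is due in increasing generality to Erokhin, Babenko, Levin and Tikhomirov, and Widom [W2]. See [BN] for the history and [FM, GPS] for the Hilbert space setting.

For simply connected $\Omega$ and $K$ and regular weights, Parfenov [Pa] went further and evaluated $\lim s_ne^{n/\kappa}$. For orthogonal polynomials, the passage from one curve to several is the subject of Widom's memoir [W1]. As far as we know, the corresponding problem for widths has remained unsolved.

The closest result is due to Bertola, Katsevich and Tovbis [BKT]. They studied the Hilbert transform between two systems of real intervals, with one particular weight. Using the Deift–Zhou method, they located its small singular values at the intersections of a line with a theta divisor. We find the same mechanism for general condensers and measures, by a different method.

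### 1.2 The theta series of a condenser

Let $\Lambda=\{m\in\mathbb Z^{p+q}:\sum m_i=0\}$, let $\Lambda_{\mathbb R}$ be its real span, and put $N(m)=m_1+\dots+m_p$. For $m\in\Lambda_{\mathbb R}$ there is a harmonic function $u_m$ in $D$, unique up to a constant, which is constant on each $\Gamma_i$ and such that the measure
$$d\nu_m=-\tfrac1{2\pi}\,\partial_{\mathbf n}u_m\,ds$$
has mass $m_i$ on $\Gamma_i$. The normal $\mathbf n$ points out of $D$. The energy
$$E(m,m')=\frac1{2\pi}\int_D\nabla u_m\cdot\nabla u_{m'}\,dA,\qquad E(m)=E(m,m),$$
is positive definite. To a real linear form $b$ on $\Lambda_{\mathbb R}$ we associate the series
$$\tau(x)=\sum_{m\in\Lambda}e^{-E(m)+b(m)}\,x^{N(m)},\qquad x\in\mathbb C^*. \tag{1.1}$$

The equilibrium charge $m^*$ is defined by $u_{m^*}=u/\kappa$. It satisfies $N(m^*)=1$ and $E(m^*,m)=N(m)/\kappa$. Let $\Lambda^0=\Lambda\cap\ker N$. The torus $\mathbb T=\Lambda^0_{\mathbb R}/\Lambda^0$ has dimension $p+q-2$, and we need two of its points:

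- $\alpha=m^*-k$, where $k\in\Lambda$ is any vector with $N(k)=1$;
- $\beta$, defined by $b(m)=2E(\beta,m)$ for all $m\in\Lambda^0_{\mathbb R}$.

**Theorem A.** *There are a constant $Z>0$ and a unique non-increasing sequence of positive numbers $(\sigma_n)_{n\in\mathbb Z}$ such that*
$$\tau(x)=Z\prod_{n\ge0}\bigl(1+\sigma_n^2x\bigr)\prod_{n<0}\bigl(1+\sigma_n^{-2}x^{-1}\bigr). \tag{1.2}$$
*There is a continuous function $\Phi:\mathbb T\to(0,\infty)$, depending only on $\Omega$ and $K$, such that*
$$\sigma_n=\exp\Bigl(-\frac n\kappa+\frac{b(m^*)}2\Bigr)\,\Phi(\beta+n\alpha). \tag{1.3}$$
*This function is constant only if $p=q=1$.*

### 1.3 Strong asymptotics

**1.3.1. Hardy spaces.** Let $w\,ds$ be the absolutely continuous part of $\mu|_{\partial K}$. We say that $\mu$ is in the Szegő class if $\int_{\Gamma^{\rm in}}\log w\,d\nu_{m^*}>-\infty$. Put $W=w$ on $\Gamma^{\rm in}$ and $W=\rho$ on $\Gamma^{\rm out}$, and set
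$$b(m)=\int_\Gamma\log W\,d\nu_m . \tag{1.4}$$

**Theorem B.** *If $\mu$ is in the Szegő class and $b$ is given by (1.4), then*
$$\lim_{n\to\infty}s_n/\sigma_n=1 .$$
*Moreover, $s_n\ge\sigma_n$ for every $n\ge0$ if no $K_i$ is an arc, and $s_n\ge\sigma_n/\sqrt2$ in general.*

The singular part of $\mu$ and its mass in the interior of $K$ are arbitrary, and do not enter the answer. For $p=q=1$, formula (1.2) is the Jacobi triple product, and we recover the one-component law $s_n^2\sim e^{-(2n+1)/\kappa+b(m^*)}$.

For $p+q\ge3$, the sequence $s_ne^{n/\kappa}$ is asymptotically quasi-periodic. If the multiples of $\alpha$ are dense in $\mathbb T$, its limit points fill a nondegenerate interval, whatever the Szegő class measure.

**1.3.2. Fredholm determinant.** For analytic data the convergence is exponentially fast, and the series (1.1) describes the whole determinant.

**Theorem C.** *Suppose that no $K_i$ is an arc, and that $\mu=w\,ds$ with $w$ positive and real-analytic. Then $s_n/\sigma_n=1+O(e^{-\delta n})$ for some $\delta>0$, and $\det(1+xT^*T)/\tau(x)$ has a finite positive limit as $x\to+\infty$.*

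**1.3.3. Bergman spaces.** Let $R:A^2(\Omega)\to L^2(K,dA)$ be the restriction operator on the Bergman space.

**Theorem D.** *Suppose that no $K_i$ is an arc, and define $b$ by (1.4) with $W=1/|\nabla u|$. Then $s_n(R)/\sigma_n\to1$.*

**1.3.4. Markov functions.** Let $\Omega$ be the unit disc, $\rho=1/2\pi$, and $K\subset(-1,1)$ a finite union of intervals. The matrix of $T^*T$ is then the Hankel matrix $\bigl(\int x^{j+k}d\mu\bigr)$. By [AAK], its eigenvalue $s_n^2$ is the distance, in $L^\infty$ of the unit circle, from $\int(z-x)^{-1}d\mu(x)$ to the sums of an $H^\infty$ function and a rational function with at most $n$ poles in the disc.

Theorem B shows that this distance is $(1+o(1))\sigma_n^2$ for every Szegő class measure. Earlier work on the problem includes [BPS]. The different problem of $L^2$-best rational approximation on several intervals is treated, for smooth densities, in [Ya].

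The proofs compare $T$ with a model eigenvalue problem on $D$. That problem belongs to the theory of Toeplitz operators on multiply connected domains [Ab], whose relation to theta functions is known from [Fa, He, Cl]. We label its eigenvalues by a Fredholm index, which yields the lower bounds. The upper bounds use Faber-type functions and approximation of the weight, in the manner of Szegő and Widom [W1].

## 2 Model problem

### 2.1 Preliminaries

We use the standard theory of Hardy spaces on finitely connected domains [Fi].

**2.1.1. Conformal coordinate.** Open the arcs one at a time by exterior Riemann maps fixing $\infty$. This gives a conformal map $z(\zeta)$ from a bounded domain with analytic boundary onto $D$, and we identify the two domains. If there are no arcs, $\zeta=z$.

Let an arc $K_i$ be parametrized by a map $\gamma$ which is conformal near $[-1,1]$. Then $z=\gamma\bigl(\frac12(t+t^{-1})\bigr)$, where $t(\zeta)$ is a conformal coordinate near $\Gamma_i=\{|t|=1\}$. Hence $z(\zeta)$ is holomorphic near $\overline D$. We put $\widehat W=W|z'|$, so that $W\,ds=\widehat W|d\zeta|$.

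If $h$ is the Poisson integral of an integrable function on $\Gamma$, Green's formula expresses $\int h\,d\nu_m$ as the pairing of the boundary constants of $u_m$ with the fluxes of $h$. Consequently,
$$\int_\Gamma h\,d\nu_m=0\ \text{ for all }m\quad\Longleftrightarrow\quad h\text{ has a single-valued conjugate}. \tag{2.1}$$
The map $z$ preserves the orientation of curves parallel to the boundary, so $\log z'$ is single-valued. Replacing $W$ by $\widehat W$ therefore does not change $b$.

**2.1.2. The outer weight.** Choose $\rho'$, constant on each curve of $\Gamma^{\rm out}$, so that the Poisson integral in $\Omega$ of $\frac12\log(\rho/\rho')$ is the real part of a holomorphic function $h$. Multiplication by $e^h$ replaces $(\rho,\mu)$ by $(\rho',|e^{-h}|^2\mu)$ without changing the singular values. By (2.1), it does not change $b$ either. We may thus assume that $\rho$ is positive and analytic.

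**2.1.3. Function spaces.** Call a weight $W$ on $\Gamma$ *admissible* if it is positive and analytic on $\Gamma^{\rm out}$, and $\widehat W,\log\widehat W\in L^1(|d\zeta|)$. Every linear form $b$ arises from such a weight, since weights constant on each $\Gamma_i$ give $b(m)=\sum m_i\log W_i$.

Let $\langle\cdot,\cdot\rangle_{\rm in}$ and $\langle\cdot,\cdot\rangle_{\rm out}$ be the scalar products of $L^2(W\,ds)$ on $\Gamma^{\rm in}$ and $\Gamma^{\rm out}$. Define
$$\mathcal H=\{f\in N^+(D):\|f\|_{\rm in}^2+\|f\|_{\rm out}^2<\infty\},\qquad \mathcal L=L^2(\Gamma^{\rm out},W\,ds).$$
The space $H=H^2(\Omega)$ is a closed subspace of both.

Let $F$ be a multivalued holomorphic function such that $\log|F|$ is the Poisson integral of $\frac12\log\widehat W$. It continues analytically and without zeros across $\Gamma^{\rm out}$. For $f\in\mathcal H$, the product $Ff$ is a multivalued $H^2$ function with single-valued modulus.

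Orient $\Gamma$ as the boundary of $D$. The F. and M. Riesz theorem and Cauchy's theorem give, for $k\in L^2(\Gamma,W\,ds)$,
$$k\perp\mathcal H\quad\Longleftrightarrow\quad \bar k\,W\,ds=g\,d\zeta\ \text{ for some }g\in H^1(D). \tag{2.2}$$

Finally, the Cauchy integral
$$Qf(z_0)=\frac1{2\pi i}\oint_{\Gamma^{\rm out}}\frac{f\,dz}{z-z_0}$$
is a bounded projection of $\mathcal H$ onto $H$. Near $\Gamma^{\rm out}$, the difference $f-Qf$ is a Cauchy integral over a contour lying in $D$. Hence $1-Q:\mathcal H\to\mathcal L$ is compact.

### 2.2 Doubly orthogonal basis and its labelling

In this subsection the symbols $\sigma_j$ denote the eigenvalues of the model problem. Proposition 2.3 will identify them with the numbers of Theorem A.

**Lemma 2.1.** *There are functions $e_j\in\mathcal H$ and non-increasing positive numbers $\sigma_j$, $j\in\mathbb Z$, with limits $0$ and $\infty$ as $j\to\pm\infty$, such that*
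$$\langle e_i,e_j\rangle_{\rm out}=\delta_{ij},\qquad\langle e_i,e_j\rangle_{\rm in}=\sigma_j^2\,\delta_{ij}.$$
*The $e_j$ are complete in $\mathcal H$ and in $\mathcal L$. If $P_n$ is the orthogonal projection of $\mathcal L$ onto the closed span of $\{e_j\}_{j\ge n}$, then $P_n:H\to\operatorname{Ran}P_n$ is Fredholm.*

*Proof.* Define $A$ on $\mathcal H$ by $\langle Af,f'\rangle_{\mathcal H}=\langle f,f'\rangle_{\rm in}$. Then $0\le A\le1$, and by boundary uniqueness neither $0$ nor $1$ is an eigenvalue.

Restriction to $\Gamma^{\rm in}$ is compact on $H$, and restriction to $\Gamma^{\rm out}$ is compact on $\ker Q$. Therefore
$$A-(1-Q)=AQ-(1-A)(1-Q)$$
is compact. The range and the kernel of $Q$ are both infinite-dimensional; the kernel contains the bounded functions holomorphic off $K$ and vanishing at $\infty$. So the essential spectrum of $A$ is $\{0,1\}$. We take for $e_j$ its eigenvectors, with eigenvalues $\sigma_j^2/(1+\sigma_j^2)$.

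If $k\in\mathcal L$ is orthogonal to all $e_j$, extend it by zero to $\Gamma^{\rm in}$. The function $g$ in (2.2) vanishes on $\Gamma^{\rm in}$, so $k=0$.

Let $P_H$ be the orthogonal projection of $\mathcal L$ onto $H$. On $\operatorname{Ran}P_n$ the norms of $\mathcal H$ and $\mathcal L$ are equivalent. Thus $1-Q$ is compact there, and $(1-P_H)P_n$ is compact. For $f\in H$ we have $\|(1-P_n)f\|_{\rm out}\le\sigma_{n-1}^{-1}\|f\|_{\rm in}$, so $(1-P_n)P_H$ is compact too. Hence $P_n-P_H$ is compact, which gives the last assertion. $\square$

The index increases by one when $n$ does. We fix the labelling by requiring
$$\operatorname{ind}\,(P_n:H\to\operatorname{Ran}P_n)=n. \tag{2.3}$$
For $s>0$ different from all $\sigma_j$, put $I(s)=\min\{j:\sigma_j<s\}$. With $P=P_{I(s)}$, condition (2.3) reads
$$I(s)=\dim(H\cap\ker P)-\dim(H^\perp\cap\operatorname{Ran}P). \tag{2.4}$$

By (2.2), $e\in\mathcal H$ is an eigenfunction with the value $\sigma$ if and only if it has a *partner* $g\in H^1(D)$ such that
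$$\bar e\,W\,ds=g\,d\zeta\ \text{ on }\Gamma^{\rm out},\qquad -\sigma^{-2}\,\bar e\,W\,ds=g\,d\zeta\ \text{ on }\Gamma^{\rm in}. \tag{2.5}$$

**Lemma 2.2.** *The numbers $\sigma_j$ depend on $W$ only through $b$, and are continuous in $b$. If $b=0$, then $I(1/s)=-I(s)$. In particular, the value $1$ then has even multiplicity.*

*Proof.* Let $W_0$ and $W_1$ give the same $b$. By (2.1), the Poisson integral of $\frac12\log(W_1/W_0)$ is the real part of a holomorphic function $h$, which continues across $\Gamma^{\rm out}$. The weights $W_t=W_0^{1-t}W_1^t$ are admissible. Multiplication by $e^{th}$ maps $\mathcal H(W_t)$ onto $\mathcal H(W_0)$ and preserves both scalar products, so the eigenvalues agree up to labelling.

Under this map, the operator in (2.3) for $W_t$ becomes $f\mapsto P_n(e^{th}f)$. This is a norm-continuous family of Fredholm operators on $H$. Its index is constant, so the labellings agree as well.

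For continuity it suffices to consider weights constant on each $\Gamma_i$. They give one space $\mathcal H$ with equivalent norms, and $A$ depends continuously on the constants. If $s$ is not an eigenvalue, the spectral projection onto $\{\sigma<s\}$ is also continuous. Thus $I(s)$ is locally constant in $b$, and each $\sigma_j$ is continuous.

For $b=0$, take $W=1$. Complex conjugation of (2.5) shows that $g/z'$ is an eigenfunction with the value $1/\sigma$ and partner $ez'$. Hence the anti-unitary involution $Jf=\bar f\,ds/dz$ of $\mathcal L$ exchanges the eigenspaces for $\sigma$ and $1/\sigma$. By (2.2) applied to $\Omega$, it also exchanges $H$ and $H^\perp$. Applying $J$ in (2.4) gives $I(s)=-I(1/s)$. The multiplicity of the value $1$ is therefore $2I(s)$, for $s$ slightly less than $1$. $\square$

### 2.3 Proof of Theorem A

**Proposition 2.3.** *The zeros of $\tau$ are the points $-\sigma_j^{-2}$, with multiplicities. The winding number of $\tau$ along $|x|=s^{-2}$ is $I(s)$.*

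*Proof.* By Lemma 2.2 we may assume that $\widehat W$ is a constant $W_i$ on each $\Gamma_i$. For $c\in(\mathbb C^*)^{p+q}$, consider pairs $f,g\in H^2(D)$ satisfying
$$c_i\,\bar f\,|d\zeta|=g\,d\zeta\quad\text{on }\Gamma_i . \tag{2.6}$$
By reflection, the pairs $(g,\bar f)$ are the holomorphic sections of a line bundle $L_c$ on the Schottky double $X$ of $D$. This bundle is trivial on each half of $X$, with transition function $c_i|d\zeta|/d\zeta$ along $\Gamma_i$. For $c=(1,\dots,1)$ its square is the canonical bundle, so $L_1$ is a theta characteristic.

Since $\oint_\Gamma fg\,d\zeta=0$, every solution of (2.6) satisfies
$$\sum_ic_i\int_{\Gamma_i}|f|^2|d\zeta|=0. \tag{2.7}$$

*The theta function.* Number the curves so that $\Gamma_{p+q}$ is the exterior boundary. Take the other $\Gamma_i$ as $a$-cycles. As $b$-cycles, take paths from $\Gamma_{p+q}$ to $\Gamma_i$ closed up by their mirror images. Let $m^{(i)}$ be the charge $+1$ on $\Gamma_i$ and $-1$ on $\Gamma_{p+q}$.

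The differentials $\frac1{\pi i}\partial u_{m^{(i)}}$ extend to $X$ and are normalized. Their period matrix is $B_{ij}=\frac i\pi E(m^{(i)},m^{(j)})$. The Riemann theta function of $X$ is therefore
$$\theta(y)=\sum_{m\in\Lambda}e^{-E(m)}\prod_ic_i^{m_i},\qquad e^{2\pi iy_i}=c_i/c_{p+q}.$$
Let $M_y$ be the line bundle of degree zero corresponding to $y$. The flat bundle $L_c\otimes L_1^{-1}$ has trivial multipliers along the $a$-cycles and multipliers $(c_i/c_{p+q})^{\pm1}$ along the $b$-cycles. It thus equals $M_{\pm y}$.

By Riemann's theorem, there is a theta characteristic $\Delta$ such that $\theta(y)=0$ exactly when $\Delta\otimes M_y$ has a nonzero section. At the half-period $\frac12(\epsilon+B\delta)$, with $\epsilon_i,\delta_i\in\{0,1\}$, the dimension of the space of sections has the parity of $\epsilon\cdot\delta$.

We claim that $L_1=\Delta$. This is known [Fa, He], but the check is short. Write $L_1=\Delta\otimes M_{(\epsilon+B\delta)/2}$. By (2.7), $L_c$ has no sections when all $c_i$ are positive. So $\theta$ has no zeros on $\frac\epsilon2+B\mathbb R^{p+q-1}$, which forces $\epsilon=0$.

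Next take $c_i=-1$ for one $i<p+q$, and all other entries equal to $1$. The solutions of (2.6) then form the eigenspace with $\sigma=1$ for a new condenser in the $\zeta$-plane, with $W=1$ and with the $i$-th hole as its compact plate. This space has even dimension by Lemma 2.2. Hence $\delta_i=0$, and the claim follows.

*Zeros.* Now put $c_i=xW_i$ for $i\le p$ and $c_i=W_i$ for $i>p$. Then $\theta(y)=\tau(x)$. By (2.7), all zeros of $\tau$ are negative. For $x=-\sigma^{-2}$, equations (2.6) are the same as (2.5).

To compare multiplicities, we use the local description of the theta divisor [ACGH, Chs. IV and VI]. Near a bundle $L$ with $h^0(L)=r$, the function $\theta$ is a unit times the determinant of an $r\times r$ matrix vanishing at $L$. The derivative of this matrix along $\xi\in H^1(X,\mathcal O)$ is the cup product $H^0(L)\to H^1(L)$ with $\xi$.

The direction $x\partial_x$ is the cocycle equal to $1$ along $\Gamma^{\rm in}$ and $0$ along $\Gamma^{\rm out}$. The Serre dual of $L_c$ is $L_{1/c}$. For real $c$, its sections are obtained from the solutions $(f_1,g_1)$ of (2.6) by exchanging $f_1$ and $g_1$. The cup product thus becomes the pairing
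$$\oint_{\Gamma^{\rm in}}g\,f_1\,d\zeta=x\,\langle f_1,f\rangle_{\rm in},$$
which is nondegenerate. So $\tau$ vanishes to order exactly $r$.

*Winding number.* The winding number and $I(s)$ have the same jumps, so their difference is independent of $s$. By Lemma 2.2 it is locally constant in $b$. For $b=0$ we have $\tau(1/x)=\tau(x)$, and both quantities change sign under $s\mapsto1/s$. The difference is therefore zero. $\square$

We can now prove (1.3). Write $b=2E(y,\cdot)$ with $y\in\Lambda_{\mathbb R}$, and indicate the dependence on $y$. A shift of the summation variable in (1.1) gives
$$\tau_{y+k}(x)=\mathrm{const}\cdot x^{N(k)}\tau_y(x)\quad(k\in\Lambda).$$
We also have $\tau_{y+tm^*}(x)=\tau_y(e^{2t/\kappa}x)$. By Proposition 2.3,
$$\sigma_{n+N(k)}(y+k)=\sigma_n(y),\qquad\sigma_n(y+tm^*)=e^{t/\kappa}\sigma_n(y).$$
Thus $\Phi=\sigma_0|_{\Lambda^0_{\mathbb R}}$ is a continuous function on $\mathbb T$. Our form $b$ corresponds to $y=\beta+tm^*$ with $t=\kappa\,b(m^*)/2$. If $N(k)=1$, then
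$$\sigma_n(y)=\sigma_0(y-nk)=e^{(t-n)/\kappa}\,\Phi(\beta+n\alpha),$$
which is (1.3).

It follows that the product in (1.2) converges. It has the same zeros and winding numbers as $\tau$. The quotient of $\tau$ by this product is $O\bigl(\exp(C\log^2|x|)\bigr)$ near $0$ and $\infty$, as one sees on circles avoiding the zeros. The logarithm of the quotient is single-valued, and hence constant. A shift of the labelling would multiply the product by a constant times a power of $x$, which gives uniqueness.

Finally, let $\Theta(y)=\sum_{l\in\Lambda^0}e^{-E(y-l)}$. For $y\in\Lambda^0_{\mathbb R}$,
$$e^{-E(y)}\tau_y(x)=\sum_{n\in\mathbb Z}e^{-n^2/\kappa}x^n\,\Theta(y+n\alpha).$$
If $\Phi\equiv s$, this vanishes identically in $y$ at $x=-s^{-2}$. No Fourier coefficient of $\Theta$ is zero, so $\sum_ne^{-n^2/\kappa}(x\chi(\alpha))^n=0$ for every character $\chi$ of $\mathbb T$. The triple product gives $\chi(\alpha)=1$, and hence $m^*\in\Lambda$. But the inner entries of $m^*$ are positive with sum $1$, and the outer ones are negative with sum $-1$. Therefore $p=q=1$. $\square$

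## 3 Asymptotics of singular values

### 3.1 Estimates of eigenfunctions

Put $\lambda_j=-\log\sigma_j$. By (1.3), $\lambda_j=j/\kappa+O(1)$, and
$$\sigma_j/\sigma_n\le C\,e^{-(j-n)/\kappa}\qquad(j,n\in\mathbb Z), \tag{3.1}$$
where $C$ does not depend on $W$.

The potential $u$ continues harmonically across $\Gamma$ in the $\zeta$-plane, and $\nabla u\ne0$ on $\Gamma$. Let $U=u+i\tilde u$ be its multivalued analytic completion. Let $g_j$ be the partner of $e_j$, and define $\varphi_j,\psi_j$ by
$$e_j=\sigma_je^{\lambda_jU}F^{-1}\varphi_j,\qquad g_j=\sigma_j^{-1}e^{-\lambda_jU}F\,\psi_j. \tag{3.2}$$

**Lemma 3.1.** *The branches of $\varphi_j$ and $\psi_j$ continue to a fixed neighbourhood of $\overline D$. There they are bounded, together with their first derivatives, uniformly in $j$ and $W$.*

*Proof.* Both functions are of class $H^2$ and have single-valued moduli. Their $L^2(|d\zeta|)$ norms equal $1$ on $\Gamma^{\rm in}$ and on $\Gamma^{\rm out}$. Equations (2.5) become $\bar\varphi_j|d\zeta|=\pm\psi_j\,d\zeta$. So each function continues across $\Gamma$ as the reflection of the other, multiplied by a fixed analytic factor. Their area $L^2$ norms on a fixed neighbourhood are bounded, and Cauchy's estimates finish the proof. $\square$

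From now on, $W$ takes the same value $w$ on the two sides of each arc. Define functions on $\partial K$ by
$$\hat e_j=e_j/\sigma_j\ \text{ on curves},\qquad\hat e_j=(e_j^++e_j^-)/\sigma_j\ \text{ on arcs},$$
where $\pm$ refers to the two sides. In $L^2(\partial K,w\,ds)$ we have $\|\sum d_j\hat e_j\|^2\le2\sum|d_j|^2$. If there are no arcs, the $\hat e_j$ are orthonormal.

**Lemma 3.2.** *For fixed $M$, the Gram matrix of $\{\hat e_j\}_{|j-n|\le M}$ in $L^2(\partial K,w\,ds)$ tends to the identity as $n\to\infty$.*

*Proof.* The matrix differs from the identity by the cross terms $(\sigma_i\sigma_j)^{-1}\int e_i^+\overline{e_j^-}\,w\,ds$ over the arcs, and their conjugates. Parametrize the two sides of an arc by $t=e^{\pm i\phi}$, $0<\phi<\pi$. Since $|F|^2=w|z'|$ on $\Gamma^{\rm in}$, the measure $w\,ds/(F^+\overline{F^-})$ has a bounded density $a_0(\phi)$, independent of $i$ and $j$. By (3.2), a cross term has the form
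$$\int_0^\pi a_0(\phi)\,a_{ij}(\phi)\,e^{i\lambda_n(\tilde u^+-\tilde u^-)}\,d\phi .$$
The differences $\lambda_i-\lambda_n$ and $\lambda_j-\lambda_n$ are bounded. By Lemma 3.1, the functions $a_{ij}$ therefore lie in a compact subset of $C[0,\pi]$.

The derivative of $\tilde u^+-\tilde u^-$ does not vanish, because it is a sum of two normal derivatives of $u$ of the same sign. The Riemann–Lebesgue lemma holds uniformly on compact subsets of $L^1$, so the integral tends to zero. $\square$

The Faber-type functions needed for the upper bound are $f_j=Qe_j\in H$.

**Lemma 3.3.** *Let $\widehat W$ be positive and analytic on all of $\Gamma$. As $j\to+\infty$:*

1. *$\|f_j-e_j\|_{\rm out}=O(\sigma_j)$.*
2. *$f_j/\sigma_j=\hat e_j+O(e^{-\delta j})$ uniformly on $\partial K$, for some $\delta>0$.*
3. *$f_j/\sigma_j$ is bounded on $K$ and tends to zero in its interior.*

*For large $n$ we have $H=V_n\oplus U_n$. Here $V_n=H\cap\ker P_n$ has dimension $n$, and $U_n$ is the closed span of $\{f_j\}_{j\ge n}$.*

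*Proof.* Now $F^{\pm1}$ also continue across $\Gamma^{\rm in}$. By (3.2), $e_j$ continues to a neighbourhood of $\overline D$, where $|e_j|\le C\sigma_je^{\lambda_ju}$.

For small $\eta>0$, move the contour in the definition of $Qe_j$ to the curves $\{u=-\eta\}$ of the $\zeta$-plane. Their images under $z$ avoid $\partial K$: they lie inside the Jordan domains and surround the arcs. The residue theorem gives
$$f_j(z_0)=\sum_{z(\zeta)=z_0,\ u(\zeta)>-\eta}e_j(\zeta)+O\bigl(\sigma_je^{-\eta\lambda_j}\bigr), \tag{3.3}$$
uniformly for $z_0$ at a fixed distance from these images. Points $\zeta$ are counted with multiplicity.

Statements 1 and 2 follow at once. Statement 3 follows from (3.3) on $\partial K$ and on the curves $\{u=-\eta/2\}$, together with the maximum principle.

By statement 1 and (3.1), the restriction of $Q$ to $\operatorname{Ran}P_n$ differs from the inclusion into $\mathcal L$ by an operator of norm $O(\sigma_n)$. For large $n$, the operator $P_nQ$ is thus invertible on $\operatorname{Ran}P_n$. Hence $P_n|_H$ is onto, and $U_n$ is a complement of its kernel. This kernel has dimension $n$ by (2.3). $\square$

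### 3.2 Proofs of Theorems B and C

**3.2.1. Lower bound.** After the reduction in 2.1.2, the weight $W$ of Theorem B is admissible. By (2.3), the space $H\cap\ker P_{n+1}$ has dimension at least $n+1$. Its elements have expansions $f=\sum_{j\le n}c_je_j$, with
$$\|f\|_{\rm out}^2=\sum_{j\le n}|c_j|^2,\qquad\|f\|^2_{\rm in}=\sum_{j\le n}\sigma_j^2|c_j|^2\ge\sigma_n^2\|f\|_{\rm out}^2 .$$
If there are no arcs, $\|Tf\|^2\ge\|f\|_{\rm in}^2$. In general,
$$\|Tf\|^2\ge\tfrac12\sum_{j\le n}\sigma_j^2|c_j|^2. \tag{3.4}$$
The max-min principle gives the two inequalities of Theorem B.

To remove the factor $\frac12$ asymptotically, note that $f$ takes the same values on both sides of an arc. Hence $\int_{\partial K}f\,\overline{\hat e_j}\,w\,ds=\sigma_jc_j$. Lemma 3.2 and Bessel's inequality yield
$$\|Tf\|^2\ge(1-o(1))\sum_{j=n-M}^n\sigma_j^2|c_j|^2. \tag{3.5}$$
Given $\varepsilon>0$, use (3.1) to choose $M$ such that $\varepsilon\sigma_{n-M}^2\ge2\sigma_n^2$ for all $n$. Adding (3.4) and (3.5) with coefficients $\varepsilon$ and $1-\varepsilon$, we obtain
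$$\|Tf\|^2\ge(1-\varepsilon-o(1))\,\sigma_n^2\,\|f\|^2_{\rm out}.$$
Thus $\liminf s_n/\sigma_n\ge1$.

**3.2.2. Approximation of the measure.** Let $\omega$ be arclength on the curves, and the measure $d\phi$ on each arc $z=\gamma(\cos\phi)$. Its density with respect to $|d\zeta|$ is positive and analytic on $\Gamma^{\rm in}$. Write $\mu|_{\partial K}=v\,\omega+\mu_s$ with $\mu_s$ singular. The Szegő condition means that $\log v\in L^1(\omega)$.

For every $\varepsilon>0$ there is a positive real-analytic function $a$ on $\partial K$ such that
$$\|\log a-\log v\|_{L^1(\omega)}<\varepsilon,\qquad\|a^{-1}\mu|_{\partial K}-\omega\|_{\rm TV}<\varepsilon. \tag{3.6}$$
To see this, let $y_k$ equal $k$ on an $\omega$-null set carrying $\mu_s$, and $\max(-k,\min(\log v,k))$ elsewhere. Since $e^{-y_k}v\le1+v$, dominated convergence shows that $e^{y_k}$ satisfies (3.6) for large $k$. The bounded function $y_k$ is the $(\omega+\mu)$-almost everywhere limit of polynomials in $\operatorname{Re}z,\operatorname{Im}z$ that are uniformly bounded on $\partial K$. We take for $a$ the exponential of one of them.

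**3.2.3. Upper bound.** Replace $w\,ds$ by $a\,d\omega$, and mark the corresponding objects by primes. Lemma 3.3 applies to them. Let $f=\sum_{j\ge n}c_jf'_j\in U_n'$, with $\sum|c_j|^2=1$. The following estimates, for fixed $a$ and $n\to\infty$, are uniform in $f$.

By Lemma 3.3, $\|f\|_{\rm out}=1+O(\sigma_n')$, and on $\partial K$,
$$f=\sum_{j\ge n}c_j\sigma_j'\,\hat e_j'+O(\sigma'_ne^{-\delta n}). \tag{3.7}$$
Split this sum at $j=n+M$. In $L^2(a\,\omega)$, the first part has norm at most $(1+o(1))\sigma_n'$ by Lemma 3.2. The second has norm at most $Ce^{-M/\kappa}\sigma_n'$. Since $M$ is arbitrary,
$$\int_{\partial K}|f|^2a\,d\omega\le(1+o(1))\,\sigma_n'^2 .$$

By (3.2) and Lemma 3.1, the functions $\sqrt a\,|\hat e_j'|$ are bounded by a constant *independent of $a$*. Together with (3.1) and (3.7), this gives $a|f|^2\le C_1\sigma_n'^2$ on $\partial K$ for large $n$, with $C_1$ independent of $a$. Hence, by (3.6),
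$$\int_{\partial K}|f|^2d\mu\le\int_{\partial K}|f|^2a\,d\omega+C_1\varepsilon\,\sigma_n'^2 .$$

In the interior of $K$ we have $|f|\le\sum_{j\ge n}|f_j'|$. After division by $\sigma_n'$, this majorant is bounded and tends to zero pointwise. The interior thus contributes $o(\sigma_n'^2)$ to $\|Tf\|^2$.

The space $U_n'$ has codimension $n$, so the min-max principle gives
$$\limsup_{n\to\infty}s_n^2/\sigma_n'^2\le1+C_1\varepsilon .$$
As $\varepsilon\to0$, the first inequality in (3.6) implies $b'\to b$. By (1.3) and the uniform continuity of $\log\Phi$, we have $\sigma_n'/\sigma_n\to1$ uniformly in $n$. This completes the proof of Theorem B. $\square$

**3.2.4. Analytic weights.** Under the assumptions of Theorem C we may take $a=v$, and the $\hat e_j$ are orthonormal. Then (3.7) and the exact lower bound give
$$\sigma_n\le s_n\le\sigma_n\bigl(1+O(e^{-\delta n})\bigr),$$
after decreasing $\delta$ if necessary. By (1.2) and dominated convergence,
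$$\lim_{x\to+\infty}\frac{\det(1+xT^*T)}{\tau(x)}=Z^{-1}\prod_{n\ge0}\frac{s_n^2}{\sigma_n^2}\in(0,\infty).\qquad\square$$

### 3.3 Proof of Theorem D

Here $\zeta=z$ and $W=1/|\nabla u|$, so Lemma 3.3 applies. Near $\Gamma$, the level curves $\gamma_t=\{u=t\}$ give $dA=W\,ds\,dt$. We write $\|\cdot\|_\Omega$ and $\|\cdot\|_K$ for the area norms.

For $f$ holomorphic in $\Omega$, put
$$\ell_j(f)=\oint_{\gamma_t}f\,g_j\,dz,$$
with $t<1$ close to $1$ and $\gamma_t$ oriented as $\Gamma^{\rm out}$. The contour can be moved to $\gamma_t$ with $t$ close to $0$, on either side of $\partial K$. For $f\in H$, equations (2.5) give $\ell_j(f)=\langle f,e_j\rangle_{\rm out}$.

**Lemma 3.4.** *Fix $M$, and let all sums run over $|j-n|\le M$. As $n\to\infty$, uniformly in $c_j$ and $f$,*
$$\Bigl\|\sum c_jf_j\Bigr\|_\Omega^2=\frac{1+o(1)}{2\lambda_n}\sum|c_j|^2,\qquad\Bigl\|\sum c_jf_j\Bigr\|_K^2=\frac{1+o(1)}{2\lambda_n}\sum\sigma_j^2|c_j|^2, \tag{3.8}$$
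$$\sum|\ell_j(f)|^2\le(2+o(1))\lambda_n\|f\|_\Omega^2,\qquad\sum\sigma_j^2|\ell_j(f)|^2\le(2+o(1))\lambda_n\|f\|_K^2. \tag{3.9}$$

*Proof.* Let $t_0\in\{0,1\}$. At $t=t_0$, the functions $\sigma_j^{-1}e^{-\lambda_jt}e_j$ are orthonormal in $L^2(\gamma_t,W\,ds)$. By (2.5), the functions $\sigma_je^{\lambda_jt}g_j$ are orthonormal in $L^2(\gamma_t,W^{-1}ds)$. By (3.2) and Lemma 3.1, the corresponding products have bounded derivatives when $|i-j|\le2M$. Both Gram matrices are therefore $1+O(|t-t_0|)$ for $t$ near $t_0$.

Integrate the first Gram matrix over $t_0-\eta<t<t_0$, with $\eta$ small. Use (3.3) to replace $e_j$ by $f_j$. The rest of $\Omega$, respectively of $K$, contributes an exponentially small relative error. This gives (3.8).

Next, average the formula for $\ell_j$ over the same interval of $t$, with probability density proportional to $e^{2\lambda_jt}$. This represents $\ell_j(f)$ as an area integral $\int f\bar k_j\,dA$. The second Gram matrix shows that $\langle k_i,k_j\rangle=2\lambda_n(\delta_{ij}+o(1))$ for $t_0=1$. For $t_0=0$, the same holds for the functions $\sigma_jk_j$, which are supported in $K$. Bessel's inequality gives (3.9). $\square$

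We also use the case $M=0$, which bounds each $f_j$ and $\ell_j$ separately. By Lemma 3.3,
$$\ell_i(f_j)=\delta_{ij}+O(\sigma_j)\quad\text{uniformly in }i. \tag{3.10}$$

*Upper bound.* Since $H$ is dense in $A^2(\Omega)$, the closure of $U_n$ in $A^2(\Omega)$ has codimension at most $n$. Take a finite sum $f=\sum_{j\ge n}c_jf_j$ with $\|f\|_\Omega=1$, and put $S=\sum\sigma_j|c_j|$.

By (3.10), $c_j=\ell_j(f)+O(S)$. By (3.9), $|\ell_j(f)|\le C\sqrt{\lambda_j}$. Thus $S\le C\sigma_n(\sqrt{\lambda_n}+S)$, and $S$ is exponentially small.

By (3.8) and (3.9), the terms with $j\le n+M$ have $K$-norm at most $(1+o(1))\sigma_n$. The remaining terms have $K$-norm at most $C\sum_{j>n+M}\sigma_j\le C'e^{-M/\kappa}\sigma_n$. Hence $\limsup s_n(R)/\sigma_n\le1$.

*Lower bound.* Fix a large $n_0$, and consider the $(n+1)$-dimensional space of functions
$$f=f^0+\sum_{j=n_0}^nc_jf_j,\qquad f^0\in V_{n_0}.$$
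Normalize $\|f\|_K=1$, and again put $S=\sum\sigma_j|c_j|$. As before, $c_j=\ell_j(f)+O(S)$, and now $\sigma_j|\ell_j(f)|\le C\sqrt{\lambda_j}$. Thus $S\le Cn^{3/2}+C\sigma_{n_0}S$, which gives $S=O(n^{3/2})$ if $n_0$ is large enough.

It follows that $\|f^0\|_K=O(n^{3/2})$. As $V_{n_0}$ is finite-dimensional, $\|f^0\|_\Omega=O(n^{3/2})$ too. Consequently,
$$\|f\|_\Omega\le\Bigl\|\sum_{j=n_0}^n\ell_j(f)f_j\Bigr\|_\Omega+O(n^{5/2}).$$
By (3.8) and (3.9), the terms with $j\ge n-M$ contribute at most $(1+o(1))\sigma_n^{-1}$. The others contribute at most $Ce^{-M/\kappa}\sigma_n^{-1}$. Therefore $\liminf s_n(R)/\sigma_n\ge1$. $\square$

## 4 Discussion

Several questions remain open. Analyticity of $\partial K$ was used to reflect the eigenfunctions and to shift the contour in (3.3). We expect Theorem B to hold for sufficiently smooth boundaries, but have not proved this.

It would also be useful to evaluate the constant in Theorem C. It should play the role of the constant in the strong Szegő theorem.

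Our arguments are confined to Hilbert spaces. They do not give strong asymptotics for the widths of the unit ball of $H^\infty(\Omega)$ in the uniform norm, which is the setting of Kolmogorov's original question.

Finally, the application in 1.3.4 relies on the positivity of $\mu$. For a function with branch points in general position, the Hankel form is not positive, and the compact plate should be replaced by a cut of minimal capacity. Finding the theta series which governs that problem would give the exact error of meromorphic approximation of algebraic functions.
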